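\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\V}{\mathsf{V}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\FLe}{\mathsf{FL_e}}
\newcommand{\FLew}{\mathsf{FL_{ew}}}
\newcommand{\cnx}{\Rightarrow}
\newcommand{\bic}{\leftrightarrow}
\newcommand{\dm}{{\diamond}}
\newcommand{\Luk}{\textup{\textbf{\L}}}
\newcommand{\FLeA}{FL$_{\mathrm{e}}$}

\title{Which substructural logics define a connexive implication?}
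\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a substructural logic with exchange has some term, of whatever form, that is a connexive implication. For logics with weakening the answer is a single forbidden algebra: leaving aside classical logic and the inconsistent logic, such a term exists if and only if the logic is not contained in three-valued \L ukasiewicz logic. With the same exceptions, an explosive logic defines a connexive implication, and then a strongly connexive one, exactly when the Liar equivalence $\varphi\bic\neg\varphi$ entails $0$. This criterion also settles weak connexivity for all logics, and connexivity for involutive logics with contraction or distributivity. In particular, connexive implications are definable in the relevance logic $\mathbf{R^t}$, with or without distribution, and in the \L ukasiewicz logics with an even number $k\geq4$ of truth values. Two finite algebras show that the criterion does not extend to all paraconsistent logics.
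\end{abstract}

\section{Introduction}

Connexive logic starts from two ancient claims about conditionals: no statement implies, or is implied by, its own negation, and whatever implies a statement does not imply the negation of that statement. Their usual formal versions are displayed in Table~\ref{tab}. A logic is connexive if it proves these formulas for a conditional $\cnx$ that is not symmetric. See \cite{Wansing} for history and motivation.

\begin{table}[ht]
\centering
\begin{tabular}{c|c}
Aristotle & Boethius\\ \hline
$\neg(\varphi\cnx\neg\varphi)$ & $(\varphi\cnx\psi)\cnx\neg(\varphi\cnx\neg\psi)$\\
$\neg(\neg\varphi\cnx\varphi)$ & $(\varphi\cnx\neg\psi)\cnx\neg(\varphi\cnx\psi)$
\end{tabular}
\caption{The connexive theses}\label{tab}
\end{table}

Since the theses fail for material implication, most connexive systems have been designed for the purpose. Another approach is to look for a connexive conditional among the \emph{defined} connectives of a familiar logic. R.\,K.~Meyer \cite{Meyer} and C.~Pizzi \cite{Pizzi} did so in modal logic. D.~Fazio, A.~Ledda and F.~Paoli \cite{FLP} discovered that
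\[
x\cnx_\wedge y:=(x\to y)\wedge(y\to\neg\neg x)
\]
is connexive in intuitionistic logic; the surrounding semi-Heyting logics are examined in \cite{CS}.

The closest work to ours is that of D.~Fazio and G.~St.~John \cite{FSJ}, who carried this approach over to the axiomatic extensions of $\mathbf{FL_e}$. They proved that $\cnx_\wedge$ satisfies the theses exactly in the logics with the Glivenko property relative to classical logic, and obtained related results for a family of variants of $\cnx_\wedge$. They also proposed a systematic study of definable connexive implications. In particular they asked about involutive logics, where their arrows are never connexive.

Those results concern arrows of a prescribed shape. Here we allow all terms, and ask which \emph{logics} define a connexive implication. There is an elementary obstruction. If $a=\neg a$, then Boethius' thesis makes an element of the form $c\cnx\neg c$ true, whereas Aristotle's thesis makes it false. Our main result is that for explosive logics, those in which $0$ entails everything, there is no other obstruction. In the presence of weakening this takes the following form.
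\begin{quote}
\emph{A consistent axiomatic extension of $\mathbf{FL_{ew}}$, other than classical logic, defines a connexive implication if and only if it is not contained in three-valued \L ukasiewicz logic.}
\end{quote}
The arrow we construct for these logics satisfies identity and modus ponens, strengthens $\to$, and is strongly connexive in the sense of A.~Kapsner \cite{Kapsner}. For semilinear logics and for $k$-potent logics, which include all tabular ones, we also obtain a transitive arrow. Among paraconsistent logics, we classify those with a weakly connexive implication. We then answer the question on involutive logics under either contraction or modularity, which covers every axiomatic extension of the relevance logic $\mathbf{R^t}$.

The difficulty in the positive direction is that Boethius' thesis applies the arrow to its own values. It would suffice to make $x\cnx\neg y$ equal to $\neg(x\cnx y)$, and this is easy in an involutive algebra with a modular lattice. In general we achieve it only approximately. The arrow must then be true on all pairs within the error of the approximation, although that error depends on the arrow. Lemma~\ref{lem:gate} breaks this circle by a notion of small error that can be fixed before the arrow is chosen.

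Section~\ref{sec:prelim} fixes notation and isolates the obstruction. Section~\ref{sec:main} contains the constructions, two counterexamples that limit their scope, and the translation into logical terms. Section~\ref{sec:phil} comments on the meaning of the results, and Section~\ref{sec:concl} lists what remains open.

\section{Basic notions and preliminary results}\label{sec:prelim}

\subsection{Residuated structures}
Our reference for this subsection is \cite{GJKO}. An \emph{\FLeA-algebra} $\m A=\langle A,\wedge,\vee,\cdot,\to,0,1\rangle$ consists of a lattice, a commutative monoid $\langle A,\cdot,1\rangle$, an operation $\to$ with $xy\leq z$ iff $x\leq y\to z$, and an arbitrary element $0$. We write
\begin{gather*}
\neg x:=x\to0,\qquad \dm x:=\neg\neg x,\qquad x^-:=x\wedge1,\\
x\bic y:=(x\to y)\wedge(y\to x),\qquad e(x,y):=(x\bic y)^-.
\end{gather*}
An element is \emph{negative} if it is below $1$. We use the following without mention: multiplication distributes over joins, $x\leq\dm x$, $\neg\dm x=\neg x$, and
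\begin{gather*}
x\to\dm y=\dm x\to\dm y=\neg y\to\neg x,\qquad \neg(xy)=x\to\neg y,\\
\dm x\cdot\dm y\leq\dm(xy),\qquad e(x,y)\,e(y,z)\leq e(x,z).
\end{gather*}

An algebra is \emph{integral} if $x\leq1$, \emph{involutive} if $\dm x=x$, \emph{contractive} if $x\leq x^2$, and \emph{modular} if its lattice is. By $\FLe$, $\FLew$ and $\BA$ we denote the varieties of all \FLeA-algebras, of those satisfying $0\leq x\leq1$, and of Boolean algebras. A member of $\FLew$ is Boolean iff it satisfies $x\vee\neg x=1$. The $k$-element MV-chain is $\Luk_k$.

A \emph{substructural logic} is an axiomatic extension of $\mathbf{FL_e}$. These logics correspond dually to the subvarieties of $\FLe$, a formula being true when its value is at least $1$. We call a variety \emph{explosive} if no nontrivial member satisfies $1\leq0$; equivalently, $0\vdash\varphi$ holds in its logic. All subvarieties of $\FLew$ are explosive.

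\begin{proposition}[See \cite{GJKO}]\label{prop:mod}
Let $d$ be a negative element of $\m A\in\FLe$. Then $u\leq v$ holds \emph{modulo $d$}, that is, in the quotient by the least congruence identifying $d$ with $1$, iff $d^nu\leq v$ for some $n\geq1$.
\end{proposition}

\subsection{Connexive principles}
For a binary operation $\cnx$ on an \FLeA-algebra we consider the conditions
\begin{gather*}
1\leq x\cnx x, \tag{Id}\\
1\leq x\ \text{ and }\ 1\leq x\cnx y\quad\text{imply}\quad1\leq y, \tag{MP}\\
x\cnx\neg x\leq0, \tag{AT}\\
\neg x\cnx x\leq0, \tag{AT$'$}\\
1\leq(x\cnx y)\cnx\neg(x\cnx\neg y), \tag{BT}\\
1\leq(x\cnx\neg y)\cnx\neg(x\cnx y), \tag{BT$'$}\\
(x\cnx y)\cdot(x\cnx\neg y)\leq0. \tag{Ab}
\end{gather*}
The last is the multiplicative form of Abelard's principle.

\begin{definition}
Let $\V\subseteq\FLe$ be a variety. A binary term $\cnx$ is an \emph{implication} for $\V$ if $\V$ satisfies (Id) and (MP). As in \cite{FSJ}, the term is
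\begin{itemize}
\item \emph{proto-connexive} if $\V$ satisfies (AT), (AT$'$), (BT) and (BT$'$);
\item \emph{connexive} if it is proto-connexive and $x\cnx y=y\cnx x$ fails in $\V$;
\item \emph{weakly connexive} (cf.\ \cite{WU}) if it satisfies the definition of a connexive term with (BT) and (BT$'$) replaced by the rules $x\cnx y\vdash\neg(x\cnx\neg y)$ and $x\cnx\neg y\vdash\neg(x\cnx y)$;
\item \emph{strongly connexive} (cf.\ \cite{Kapsner}) if it is connexive and, in nontrivial members of $\V$, neither $a\cnx\neg a$ nor $\neg a\cnx a$ is ever true, and $a\cnx b$ and $a\cnx\neg b$ are never both true.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:basic}
Conditions (Id) and (Ab) imply (AT), (AT$'$) and the two rules above. In an explosive variety, a connexive term satisfying (Ab) is strongly connexive. On the two-element Boolean algebra, (AT) forces $1\cnx0=0=0\cnx1$, so no term is connexive or weakly connexive for a subvariety of $\BA$.
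\end{remark}

All our verifications of (Ab) for lattice combinations rest on one inequality, obtained by distributing the product over the joins:
\begin{equation}\label{eq:patch}
pq\leq0\quad\text{implies}\quad\bigl(p\vee(\dm y\wedge\neg q)\bigr)\cdot\bigl(q\vee(\neg y\wedge\neg p)\bigr)\leq0.
\end{equation}
The next lemma will take care of (MP) and of non-symmetry.

\begin{lemma}\label{lem:ns}
Let $\cnx$ be a binary operation on $\m A\in\FLe$ such that
\begin{enumerate}
\item[(a)] $x\cnx y=y$ whenever $1\leq x$;
\item[(b)] if $\m A$ is integral, then $\neg((\neg x)^2)\leq x\cnx1$ for all $x$.
\end{enumerate}
Then \textup{(MP)} holds, and $\cnx$ is symmetric only if $\m A$ is Boolean.
\end{lemma}
\begin{proof}
(MP) is immediate from (a). Suppose that $\cnx$ is symmetric. For $b\geq1$ we get $b=1\cnx b=b\cnx1=1$, so $\m A$ is integral. Then
\[\dm x\leq\neg((\neg x)^2)\leq x\cnx1=1\cnx x=x.\]
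Hence $\m A$ is involutive, so that $0$ is least, and $(\neg x)^2=\neg x$ for all $x$. Thus $\m A$ is an involutive Heyting algebra, that is, a Boolean algebra.
\end{proof}

\subsection{Fixed points of negation}
A \emph{fixed point} of $\m A$ is an element $a$ with $a=\neg a$.

\begin{lemma}\label{lem:obs}
Suppose that $\m A$ has a fixed point and carries an operation satisfying \textup{(AT)} together with \textup{(Id)} or \textup{(BT)}. Then $1\leq0$ in $\m A$.
\end{lemma}
\begin{proof}
Let $a=\neg a$ and $c:=a\cnx a=a\cnx\neg a$. Under (Id) we have $1\leq c\leq0$. Under (BT) we have $1\leq c\cnx\neg c\leq0$.
\end{proof}

\begin{lemma}\label{lem:liar}
Let $\V\subseteq\FLe$ be a variety.
\begin{enumerate}
\item Every member of $\V$ with a fixed point satisfies $1\leq0$ iff, for some $n\geq1$, $\V$ satisfies
\begin{equation*}
e(x,\neg x)^n\leq0. \tag{L$_n$}
\end{equation*}
\item No nontrivial member of $\V$ has a fixed point iff $\V$ satisfies $e(x,\neg x)^n\leq y$ for some $n\geq1$.
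\item If $\V\subseteq\FLew$, these conditions hold iff $\Luk_3\notin\V$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), the right-to-left directions hold because $e(a,\neg a)=1$ at a fixed point. For the converses, apply Proposition~\ref{prop:mod} to $d=e(x,\neg x)$ in the $\V$-free algebra on $x,y$. For (3), note that $\Luk_3$ has a fixed point. Conversely, a fixed point $a$ of a nontrivial member of $\FLew$ satisfies $0<a<1$, $a^2=0$ and $a\to0=a$, so $\{0,a,1\}$ is a subalgebra isomorphic to $\Luk_3$.
\end{proof}

\section{Constructing connexive implications}\label{sec:main}

Each arrow below is built on the same plan. We find a term $p$ that is true when $x$ is close to $y$, and that is incompatible with the term $q$ obtained from it by substituting $\neg y$ for $y$. We then take a variant of $p\vee(y\wedge\neg q)$. This is true near $y=x$, false near $y=\neg x$, and behaves like $y$ elsewhere. Throughout, once an arrow has been defined, we put
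\[c:=x\cnx y,\qquad c':=x\cnx\neg y.\]
Thus (BT) and (BT$'$) say that $c\cnx\neg c'$ and $c'\cnx\neg c$ are true.

\subsection{Large elements}
Let $\m A\in\FLe$ have a least element $\bot$. For negative $a$ put $a^*:=(a\to\bot)^-$, so that for negative $r$ we have $ra=\bot$ iff $r\leq a^*$. In $\FLew$, $a^*$ is just $\neg a$. Call a negative element $a$ \emph{$N$-large} if
\[(a^N)^*\leq a.\]
This is a finite-stage analogue of membership in the radical; for radicals and the related Boolean terms see \cite{CT,Torrens}. Let $\phi(K):=K(K+1)$, and let $\phi^3$ be the third iterate of $\phi$.

\begin{lemma}\label{lem:large}
Let $z,r,a$ be negative.
\begin{enumerate}
\item The element $z\vee(z^N)^*$ is $N$-large. In particular, $1$ is $N$-large.
\item If $a$ is $N$-large, $1\leq K\leq N$ and $(ra)^K=\bot$, then $r^{\phi(K)}=\bot$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), if $a=z\vee(z^N)^*$ then $(a^N)^*\leq(z^N)^*\leq a$. For (2), we have $r^Ka^N=\bot$, so $r^K\leq a$. Hence $r^{\phi(K)}=r^K(r^K)^K\leq r^Ka^K=\bot$.
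\end{proof}

The point of the next lemma is that its condition (3) refers to the same number $N$ that we shall later use as an exponent of $P$.

\begin{lemma}\label{lem:gate}
Let $\V\subseteq\FLe$ be a variety in which a constant term $\bot$ denotes the least element. Let $\delta$ be a binary term such that, for some $k\geq1$, $\V$ satisfies
\[\delta(x,y)\leq1,\qquad\delta(x,\dm y)=\delta(x,y),\qquad\bigl(\delta(x,y)\,\delta(x,\neg y)\bigr)^k=\bot.\]
Then there are a number $N\geq2$ and a binary term $P$ such that, throughout $\V$:
\begin{enumerate}
\item $P(x,\dm y)=P(x,y)\leq(x\to\dm y)^-$;
\item $P(x,y)\,P(x,\neg y)=\bot$;
\item $P(u,v)=1$ whenever $u\leq v$ and $\delta(u,v)$ lies above a product of three $N$-large elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M:=\phi^3(k)$, $N:=\phi^3(M)$ and
\[D(x,y):=\bigl((\delta(x,y)^M)^*\bigr)^N,\qquad P(x,y):=D(x,\neg y)\wedge D(x,y)^*\wedge(x\to\dm y).\]
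Item (1) is clear, and (2) follows from $D(x,\neg y)\cdot D(x,\neg y)^*=\bot$.

For (3), let $a\leq\delta(u,v)$ be a product of three $N$-large elements. Then $(\delta(u,\neg v)\,a)^k=\bot$. Three applications of Lemma~\ref{lem:large}(2) give $\delta(u,\neg v)^M=\bot$, so $D(u,\neg v)=1$. Next let $r:=(\delta(u,v)^M)^*$. Then $(ra)^M\leq r\,\delta(u,v)^M=\bot$, and three more applications give $r^N=\bot$, so $D(u,v)^*=1$. Finally, $1\leq u\to\dm v$.
\end{proof}

\subsection{Varieties with weakening}
In this subsection $\V\subseteq\FLew$ satisfies (L$_n$). We measure closeness by
\[\delta(x,y):=(x\to\dm y)\wedge\neg\bigl((\neg x\wedge\dm y)^2\bigr).\]

\begin{lemma}\label{lem:delta}
The term $\delta$ satisfies the hypotheses of Lemma~\ref{lem:gate}, with $k=2n$.
\end{lemma}
\begin{proof}
Only the last hypothesis needs proof. Let $a:=\delta(x,y)$ and $b:=\delta(x,\neg y)$. Since $b\leq x\to\neg y=\dm y\to\neg x$, we have $b\cdot\dm y\leq\neg x\wedge\dm y$. Hence $a(b\cdot\dm y)^2=0$, that is, $ab^2\leq\dm y\to\neg y$. Likewise $a\cdot\neg y\leq\neg x\wedge\neg y$ gives $b(a\cdot\neg y)^2=0$, that is, $a^2b\leq\neg y\to\dm y$. Thus $(ab)^2\leq\neg y\bic\neg\neg y$, and (L$_n$) applies.
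\end{proof}

Take $N$ and $P$ from Lemma~\ref{lem:gate}. Write $P$ for $P(x,y)$ and $Q$ for $P(x,\neg y)$, and define
\begin{gather}
p:=(P^N\cdot\neg y)\vee P^{N^2},\qquad q:=(Q^N\cdot\dm y)\vee Q^{N^2},\notag\\
x\cnx y:=(x\to y)\wedge\bigl(p\vee(\dm y\wedge\neg q)\bigr).\label{eq:ew}
\end{gather}
Substituting $\neg y$ for $y$ interchanges $p$ and $q$. Since $q$ and $\neg y$ are both below $x\to\neg y$, it follows that
\[c'=q\vee(\neg y\wedge\neg p).\]
Moreover $pq\leq PQ=0$, so $cc'=0$ by \eqref{eq:patch}. The following estimate says that $c'$ is nearly complementary to $c$, in the sense required by $\delta$.

\begin{lemma}\label{lem:est}
Let $w:=\neg c\wedge\neg c'$, $a_1:=Q\vee\neg(Q^N)$ and $a_2:=P^N\vee\neg(P^{N^2})$. Then $w^2a_1^2a_2=0$.
\end{lemma}
\begin{proof}
We use $wc=wc'=0$ and $w\leq\neg c'\leq\neg q$, as well as
\[P\cdot\neg y\leq\neg x,\qquad Q\cdot\dm y\leq\neg x,\qquad \neg x\leq x\to y.\]
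The first two of these come from Lemma~\ref{lem:gate}(1).

As $Qp=0$, we have $Q\cdot\neg y\leq\neg y\wedge\neg p\leq c'$. So $wQ\cdot\neg y=0$, that is, $wQ\leq\dm y$. Consequently $wQ^2$ lies below both $Q\cdot\dm y\leq x\to y$ and $\dm y\wedge\neg q$. Hence $wQ^2\leq c$, and
\begin{equation}\label{eq:A}
w^2Q^2=0.
\end{equation}

Let $\beta:=\neg(Q^N)$. Since $\beta\leq\neg q$, we have $\beta y\leq y\wedge\neg q\leq c$, and so $w\beta\leq\neg y$. Also $P^N\cdot\neg y$ lies below both $x\to y$ and $p$, hence below $c$. Therefore $w\beta P^N\leq c$, and
\begin{equation}\label{eq:B}
w^2\beta P^N=0.
\end{equation}

From $P^N\cdot\neg y\leq c$ we also get $wP^N\cdot\neg y=0$. By the definition of $p$, this yields $w\cdot\neg(P^{N^2})\leq\neg p$. So $w\beta\cdot\neg(P^{N^2})\leq\neg y\wedge\neg p\leq c'$, and
\begin{equation}\label{eq:C}
w^2\beta\cdot\neg(P^{N^2})=0.
\end{equation}
As $a_1^2\leq Q^2\vee\beta$, the claim follows from \eqref{eq:A}--\eqref{eq:C}.
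\end{proof}

\begin{theorem}\label{thm:ew}
For a variety $\V\subseteq\FLew$, the following are equivalent:
\begin{enumerate}
\item Some binary term satisfies \textup{(AT)} and \textup{(BT)} in $\V$.
\item $\Luk_3\notin\V$.
\item $\V$ satisfies $(x\bic\neg x)^n=0$ for some $n$.
\item $\V$ has a proto-connexive implication $\cnx$ satisfying \textup{(Ab)} and $x\cnx y\leq x\to y$, such that every non-Boolean member of $\V$ has an element $a$ with $a\cnx1=1$ and $1\cnx a\neq1$.
\end{enumerate}
If $\V\not\subseteq\BA$, the implication in \textup{(4)} is strongly connexive.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:obs} and~\ref{lem:liar} show that (1) implies (2) and that (2) implies (3). Clearly (4) implies (1).

Assume (3) and define $\cnx$ by \eqref{eq:ew}. We have already seen (Ab). The inequality $x\cnx y\leq x\to y$ is built in, and it gives (MP). By Lemma~\ref{lem:gate}(3), $u\cnx v=1$ whenever $u\leq v$ and $\delta(u,v)$ lies above a product of three $N$-large elements. We apply this three times.

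First, $\delta(x,x)=1$ gives (Id), and hence (AT) and (AT$'$).

Second, $c\leq\neg c'$ and $c'\leq\neg c$. In the notation of Lemma~\ref{lem:est},
\[\delta(c,\neg c')=\delta(c',\neg c)=\neg(w^2)\geq a_1a_1a_2.\]
Both $a_1$ and $a_2$ are $N$-large by Lemma~\ref{lem:large}(1). This proves (BT) and (BT$'$).

Third, a non-Boolean member of $\V$ has an element $a=b\vee\neg b\neq1$. Then $(\neg a)^2=0$, so $\delta(a,1)=1$ and $a\cnx1=1$, whereas $1\cnx a\leq a$.

The last assertion follows from Remark~\ref{rem:basic}.
\end{proof}

\subsection{Transitive arrows}
The arrow \eqref{eq:ew} need not be transitive. In two broad classes of varieties we can do better. Recall that a variety is \emph{semilinear} if it is generated by chains.

\begin{proposition}\label{prop:semi}
Let $\V\subseteq\FLew$ be semilinear and satisfy \textup{(L$_n$)}. Put
\[h(x):=(\neg x\to\dm x)^n,\qquad x\cnx y:=(x\to y)\wedge(h(x)\bic h(y)).\]
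Then $\cnx$ is as in Theorem~\ref{thm:ew}(4), and $\V$ also satisfies
\[(x\cnx y)(y\cnx z)\leq x\cnx z,\qquad x\cnx y\leq\neg y\cnx\neg x.\]
\end{proposition}
\begin{proof}
We check the identities on a nontrivial chain in $\V$. There $\neg x\neq\dm x$. If $\neg x<\dm x$, then $h(x)=1$ and $h(\neg x)=(\neg x\bic\neg\neg x)^n=0$. Otherwise the two values are interchanged. So $h$ is a monotone map onto $\{0,1\}$ with $h(\neg x)=\neg h(x)$. This gives (Id), (Ab) and the two displayed laws.

If $h(x)=h(y)$, then $h$ takes the value $1$ on one of $\neg x$ and $y$, hence on $x\to y=x\cnx y$. If $h(x)\neq h(y)$, then $x\cnx y=0$. Thus $h(c)=h(x)\bic h(y)$ in all cases. It follows that $h(c)=h(\neg c')$ and $h(c')=h(\neg c)$, which together with (Ab) gives (BT) and (BT$'$).

Finally, in any member of $\V$, an element $a=b\vee\neg b$ has $(\neg a)^2=0$, so $h(a)=1$. Hence $a\cnx1=1$ and $1\cnx a=a$.
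\end{proof}

\begin{proposition}\label{prop:potent}
Let $\V\subseteq\FLew$ satisfy $x^{k+1}=x^k$, and suppose $\Luk_3\notin\V$. Then $\V$ has an implication as in Theorem~\ref{thm:ew}(4) for which the relation $a\cnx b=1$ is a partial order on every member.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:mod}, in a simple member of $\V$ we have $a^k=0$ for all $a\neq1$. A nonzero idempotent generates a proper filter, so it becomes $1$ in some simple quotient. Hence an idempotent that vanishes in all simple quotients is $0$.

Call $a$ \emph{low} if $a^2=0$, which is equivalent to $(\dm a)^2=0$. In a nontrivial member of $\V$, the elements $a$ and $\neg a$ are never both low, since $\neg a$ would then be a fixed point. Put
\begin{gather*}
f(x):=(\neg(x^2))^k,\qquad P_0:=\bigl(f(x)f(y)\vee(\neg f(x)\wedge(x\to\dm y))\bigr)^k,\\
P(x,y):=\bigl(\neg((\neg P_0)^k)\bigr)^k,
\end{gather*}
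and write $P=P(x,y)=P(x,\dm y)$ and $Q:=P(x,\neg y)$.

In a simple algebra, $P=P_0\in\{0,1\}$. The value is $1$ iff either $x$ and $y$ are both low, or $x$ is not low and $x\leq\dm y$. So $PQ=0$ in simple algebras, and by idempotence throughout $\V$. Applying the same argument to $(\neg P_0)^k$, we see that $P=1$ in an algebra as soon as $P=1$ in all its simple quotients. Define
\[x\cnx y:=(x\to y)\wedge\bigl(P\vee(\dm y\wedge\neg Q)\bigr).\]
Then (Ab) holds by \eqref{eq:patch}. We claim that $a\cnx b=1$ iff
\begin{center}
$a\leq b$, and $b$ is low in every simple quotient in which $a$ is low.
\end{center}
This condition gives $P(a,b)=1$, so it is sufficient. Conversely, let $a\cnx b=1$. Then $a\leq b$. Suppose that in some simple quotient $a$ is low and $b$ is not. There $P=0$, so $\dm b=1$ and $Q=0$. But $a$ and $\neg b=0$ are both low, whence $Q=1$, a contradiction.

The relation in the claim is a partial order, so (Id) holds. For (BT) and (BT$'$), it remains to show that in a simple algebra $\neg c'$ is low if $c$ is, and $\neg c$ is low if $c'$ is.
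\begin{itemize}
\item If $P=1$, then $c=x\to y\geq\neg x\vee y$. Either $x$ is low and $\neg c\leq\dm x$, or $x\leq\dm y$ and $\neg c\leq\dm y\wedge\neg y$. In both cases $\neg c$ is low, and therefore $c$ is not.
\item If $Q=1$, the same argument shows that $\neg c'$ is low and $c'$ is not.
\item If $P=Q=0$, then $y\leq c\leq\dm y$ and $c'=\neg y$. So $\neg c'=\dm c$ and $\neg c=c'$.
\end{itemize}
Finally, $a=b\vee\neg b$ is low in no simple quotient, since $\neg a$ is low. Hence $a\cnx1=1$, while $1\cnx a\leq a$.
\end{proof}

\subsection{Explosive varieties}
We now drop weakening. Closeness will be measured by
\[\varepsilon(x,y):=e(\neg x,\neg y)=(x\to\dm y)\wedge(y\to\dm x)\wedge1,\]
which satisfies $\varepsilon(x,\dm y)=\varepsilon(x,y)$ and
\begin{equation}\label{eq:eps}
\varepsilon(x,y)\,\varepsilon(x,\neg y)\leq e(\neg y,\neg\neg y).
\end{equation}

\begin{lemma}\label{lem:expl}
Suppose that no nontrivial member of a variety $\V\subseteq\FLe$ has a fixed point. Then $\V$ has a proto-connexive implication that satisfies \textup{(Ab)} and is symmetric only on Boolean algebras.
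\end{lemma}
\begin{proof}
By Lemma~\ref{lem:liar}(2), $\V$ satisfies $e(x,\neg x)^n\leq y$ for some $n$. So $\bot:=e(1,0)^n$ is a least element. By \eqref{eq:eps}, Lemma~\ref{lem:gate} applies to $\delta=\varepsilon$. With $N$ and $P$ as given there, write $P=P(x,y)$, $Q:=P(x,\neg y)$, and put
\begin{gather*}
p:=P^N,\qquad q:=Q^N,\qquad z:=(x^-)^2,\\
s:=p\vee(\dm y\wedge\neg q),\qquad s':=q\vee(\neg y\wedge\neg p),\\
x\cnx y:=\bigl(p\cdot(x\to y)^-\bigr)\vee(y\wedge\neg q)\vee\bigl((z^N)^*\cdot s\bigr).
\end{gather*}
Substituting $\neg y$ for $y$ turns $s$ into $s'$. Hence $c\leq s$ and $c'\leq s'$, and (Ab) follows from \eqref{eq:patch}. By Lemma~\ref{lem:gate}(3), $1\leq u\cnx v$ whenever $u\leq v$ and $\varepsilon(u,v)$ lies above a product of three $N$-large elements. This gives (Id), and so (AT) and (AT$'$).

If $1\leq x$, then $(z^N)^*=\bot$, $x\to y\leq y$ and $q\leq x\to\neg y\leq\neg y$. Hence $x\cnx y=y$. For $y=1$ we have $q\leq((\neg x)^-)^2$ and $1\wedge\neg q\leq x\cnx1$. So Lemma~\ref{lem:ns} applies.

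For Boethius' theses, consider the $N$-large elements
\[a:=z\vee(z^N)^*,\qquad b:=Q\vee q^*.\]
We first show that $as\leq\dm c$. Clearly $(z^N)^*s\leq c$. From $xq\leq\neg y$ we get $x^-y\leq y\wedge\neg q\leq c$, whence $x^-\cdot\dm y\leq\dm c$. From $xp\leq\dm y$ we get $x^-s\leq\dm y$. So $zs\leq\dm c$ as well. Thus $a\cdot\neg c\leq\neg s$, and substituting $\neg y$ for $y$ gives $a\cdot\neg c'\leq\neg s'$.

Next we show that $b\cdot\neg s\cdot\neg s'\leq0$. Since $Qp=\bot$, we have $Q\cdot\neg y\leq\neg y\wedge\neg p\leq s'$. So $Q\cdot\neg s'\leq\dm y\wedge\neg q\leq s$. Since $q^*q=\bot$, we have $q^*\cdot\dm y\leq\dm y\wedge\neg q\leq s$. So $q^*\cdot\neg s\leq\neg y\wedge\neg p\leq s'$. These two inequalities prove the claim.

Altogether $a^2b\cdot\neg c\cdot\neg c'\leq0$. As $cc'\leq0$, we obtain
\[\varepsilon(c,\neg c')=\varepsilon(c',\neg c)=\bigl(\neg(\neg c\cdot\neg c')\bigr)^-\geq a^2b.\]
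This proves (BT) and (BT$'$).
\end{proof}

Lemmas~\ref{lem:obs}, \ref{lem:liar} and~\ref{lem:expl}, with Remark~\ref{rem:basic}, now give the classification of explosive varieties.

\begin{theorem}\label{thm:expl}
For an explosive variety $\V\subseteq\FLe$ with $\V\not\subseteq\BA$, the following are equivalent:
\begin{enumerate}
\item Some binary term satisfies \textup{(AT)} and \textup{(BT)} in $\V$.
\item No nontrivial member of $\V$ has a fixed point.
\item $\V$ satisfies \textup{(L$_n$)} for some $n$.
\item $\V$ has a strongly connexive implication.
\end{enumerate}
\end{theorem}

\subsection{The paraconsistent case}
Without explosion, (L$_n$) still characterizes weak connexivity.

\begin{theorem}\label{thm:weak}
Let $\V\subseteq\FLe$ be a variety with $\V\not\subseteq\BA$.
\begin{enumerate}
\item $\V$ has a weakly connexive implication iff it satisfies \textup{(L$_n$)} for some $n$.
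\item If $\V$ is involutive and modular, then it has a connexive implication iff it satisfies \textup{(L$_n$)} for some $n$. The implication can be chosen to satisfy $\neg(x\cnx y)=x\cnx\neg y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:obs} and~\ref{lem:liar}. Assume (L$_n$), where we may take $n\geq2$, and put
\[p:=\bigl((x\cnx_\wedge y)^-\bigr)^n,\qquad q:=\varepsilon(x,\neg y)^n,\qquad x\cnx y:=p\vee(y\wedge\neg q).\]
With $\bar p:=\varepsilon(x,y)^n\geq p$, we have $c'=q\vee(\neg y\wedge\neg\bar p)$. Also $\bar pq\leq0$ by \eqref{eq:eps}. So (Ab) follows from \eqref{eq:patch}, and (Id) is clear. If $1\leq x$, then $p\leq y$ and $q\leq\neg y$, so $x\cnx y=y$. For $y=1$ we have $q\leq((\neg x)^-)^2$. Now Lemma~\ref{lem:ns} and Remark~\ref{rem:basic} prove (1).

In (2) we have $\bar p=p$ and $q\leq\neg p$, so the modular law gives
\[\neg c=\neg p\wedge(\neg y\vee q)=q\vee(\neg y\wedge\neg p)=c'.\]
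Hence (BT) and (BT$'$) are instances of (Id).
\end{proof}

Under contraction, neither modularity nor any hypothesis on fixed points is needed.

\begin{theorem}\label{thm:contr}
There is a single term that is a connexive implication for every variety $\V\not\subseteq\BA$ of involutive contractive \FLeA-algebras.
\end{theorem}
\begin{proof}
Negative elements are idempotent, so $u\leq v$ holds modulo a negative $d$ iff $du\leq v$. Write $a\supset b:=(a\to b)^-$ and $E:=e(y,\neg y)$. Modulo $E$ we have $y\leq y^2=y\cdot\neg y\leq0$, so $1\leq\neg y=y$. Hence $E\leq y\wedge\neg y$. Define
\begin{gather*}
P(x,y):=\Bigl(\bigl(e(x,y)\supset e(x,\neg y)\bigr)\supset e(x,y)\Bigr)\wedge(x\to y),\\
p:=P\cdot(y^-\to y),\qquad q:=Q\cdot((\neg y)^-\to\neg y),\qquad x\cnx y:=p\vee(y\wedge\neg q),
\end{gather*}
where $P=P(x,y)$ and $Q=P(x,\neg y)$. Then $c'=q\vee(\neg y\wedge\neg p)$ and $P\leq p\leq c$. Since $P(x,x)=1$, (Id) holds.

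If $1\leq x$, then $P\leq y^-$ and $Q\leq(\neg y)^-$. So $p\leq y$, $q\leq\neg y$ and $x\cnx y=y$. In an integral algebra with $y=1$ we have $q=Q\leq\neg x=(\neg x)^2$. So Lemma~\ref{lem:ns} applies.

Modulo $PQ$ we have $e(x,\neg y)\leq e(x,y)\supset e(x,\neg y)\leq e(x,y)$, and symmetrically. Thus the two elements are equal, so $e(x,y)\supset e(x,\neg y)=1$ and both are $1$. Hence $y=\neg y$ modulo $PQ$, that is, $PQ\leq E=E^2$. It follows that $pq\leq y\cdot\neg y\leq0$. This gives (Ab), and with it (AT) and (AT$'$).

We next prove two facts about arbitrary $x,y$ in any involutive contractive algebra.
\begin{enumerate}
\item[(i)] If $P\leq E$ or $Q\leq E$, then $c'=\neg c$. If both hold, then $c=y$.
\item[(ii)] If $c=c'$, then $y=\neg y$.
\end{enumerate}
If $P\leq E$, then $p\leq y\wedge\neg q$, so $c=y\wedge\neg q$ and $c'=q\vee\neg y$. If $Q\leq E$, then $q\leq\neg y\wedge\neg p$, so $c=p\vee y$ and $c'=\neg y\wedge\neg p$. This proves (i).

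For (ii), assume $c=c'$ and work first modulo $P$. There $Q\leq E$, so $c=p\vee y=y^-\to y$ and $c=c'=\neg c=y^-\cdot\neg y$. As $y^-$ is idempotent, $c=y^-c\leq y\leq c$. Hence $y=c=\neg c=\neg y$ modulo $P$, which means $P\leq E$. Symmetrically $Q\leq E$, and (i) gives $y=c=c'=\neg y$.

Finally, let $a:=e(c,\neg c')=e(c',\neg c)$ and $b:=e(c,c')$. Applying (ii) modulo $b$ gives $b\leq E$. Applying (i) modulo $P\supset E$ and modulo $Q\supset E$ shows that both of these elements are below $a$. Therefore $Q\leq P\supset E\leq a$, and so
\[a\supset b\leq Q\supset E\leq a.\]
Together with $cc'\leq0$, this says that $P(c,\neg c')=P(c',\neg c)=1$. Hence (BT) and (BT$'$) hold.
\end{proof}

\subsection{Two further obstructions}
In general, (L$_n$) does not suffice for a connexive implication. The first example shows that involutivity cannot be removed from Theorems~\ref{thm:weak}(2) and~\ref{thm:contr}.

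\begin{example}\label{ex:3}
Consider the chain $\bot<0<1$ with $xy=x\wedge y$, which occurs for another purpose in \cite{FSJ}. It is integral, contractive and distributive. We have $\neg1=0$ and $\neg0=\neg\bot=1$, so it satisfies (L$_1$). Suppose that $\cnx$ is a proto-connexive implication for the variety it generates. Applying (MP) in the two-element quotient that identifies $0$ with $1$ shows that $0\cnx\bot=\bot$. By (AT), $0\cnx\neg\bot=0\cnx\neg0\leq0$. Now (BT) at $x=0$, $y=\bot$ gives
\[1\leq\bot\cnx1=\bot\cnx\neg\bot\leq0,\]
which is false. In particular, neither $\mathbf{FL_{ec}}$ nor Johansson's minimal logic has a connexive implication.
\end{example}

The second example shows that involutivity alone is not enough.

\begin{example}\label{ex:10}
Let $S$ and $T$ be the power sets of $\{1,d\}$ and $\{a,b\}$, with distinct empty sets $\emptyset_S$ and $\emptyset_T$. Order $A:=S\cup T\cup\{\bot,\top\}$ by making $S$ and $T$ incomparable and adding $\bot$ and $\top$ as new bounds. Multiply atoms commutatively, with unit $1$, by
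\[dd=aa=bb=\{1,d\},\qquad ab=\{d\},\qquad da=db=\{a,b\}.\]
Extend this by unions, so that $SS,TT\subseteq S$ and $ST\subseteq T$. Let $\bot$ be absorbing, and let $\top z=\top$ for $z\neq\bot$.

Any product of three atoms other than $1$, however bracketed, is the top of $S$ or of $T$, according to the parity of the number of factors from $T$. So the product is associative. It preserves all joins, hence it is residuated. Take $0:=\{d\}$. A product of two atoms contains $1$ iff they are equal, so $\neg$ is complementation on $S$ and on $T$, and it swaps $\bot$ and $\top$. Thus $\m A$ is a ten-element involutive \FLeA-algebra without fixed points. The elements strictly below $1$ are $\emptyset_S$ and $\bot$, so (L$_1$) holds.

Suppose that a term $\cnx$ satisfies (Id), (AT) and (BT) in $\m A$, and let $x:=\emptyset_T$ and $y:=\{a\}$. Modulo $\emptyset_S$ the congruence classes are $\{\bot\}$, $S$, $T$ and $\{\top\}$. So $c=x\cnx y$ is congruent to $x\cnx x\geq1$, and therefore lies in $S\cup\{\top\}$. The automorphism swapping $a$ and $b$ fixes $x$ and $c$, and sends $y$ to $\neg y$. Hence $c'=c$, and $1\leq c\cnx\neg c\leq0$, which is false.
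\end{example}

\subsection{The results in logical form}
By algebraization and Lemma~\ref{lem:liar}, the variety of a logic $\m L$ satisfies some (L$_n$) iff $\varphi\bic\neg\varphi\vdash_{\m L}0$. We can therefore collect Theorems~\ref{thm:ew}, \ref{thm:expl}, \ref{thm:weak} and~\ref{thm:contr} as follows.

\begin{theorem}\label{thm:logic}
Let $\m L$ be a consistent substructural logic other than classical logic.
\begin{enumerate}
\item $\m L$ has a weakly connexive implication iff $\varphi\bic\neg\varphi\vdash_{\m L}0$.
\item Suppose that $\m L$ is explosive, or involutive and modular, or involutive and contractive. Then $\m L$ has a connexive implication iff $\varphi\bic\neg\varphi\vdash_{\m L}0$. In the first case the implication can be chosen strongly connexive. In the last case the condition always holds.
\item If $\m L$ extends $\mathbf{FL_{ew}}$, then it has a connexive implication iff some theorem of $\m L$ fails in $\Luk_3$.
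\end{enumerate}
\end{theorem}

\begin{corollary}\leavevmode
\begin{enumerate}
\item No term is proto-connexive in a logic contained in three-valued \L ukasiewicz logic. This applies to $\mathbf{FL_e}$ and $\mathbf{FL_{ew}}$, to their involutive extensions by the double negation law, and to $\mathbf{MTL}$, $\mathbf{BL}$ and infinite-valued \L ukasiewicz logic.
\item For $k\geq3$, the logic of $\Luk_k$ has a connexive implication iff $k$ is even.
\item The relevance logics $\mathbf{R^t}$ and $\mathbf{RM^t}$, distribution-free $\mathbf{R^t}$, and Abelian logic have connexive implications. For these, $(\varphi\cnx\psi)\cnx(\psi\cnx\varphi)$ is not a theorem.
\item Given a formula $\varphi$, it is NP-complete to decide whether $\mathbf{FL_{ew}}+\varphi$ has a proto-connexive implication.
\item There is no least extension of $\mathbf{FL_{ew}}$ with a connexive implication.
\end{enumerate}
\end{corollary}
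\begin{proof}
Item (1) follows from Lemma~\ref{lem:obs}. For (2), $\Luk_k$ has a fixed point if $k$ is odd, and satisfies (L$_{k-1}$) if $k$ is even.

In (3), the first three logics are involutive and contractive, while Abelian logic is involutive and distributive with $0=1$. Each has a nontrivial model with $0=1$, namely the three-element Sugihara monoid or the integers. In such a model, both of our constructions have $q\leq0$ when $y=1$. So $a\cnx1$ is true for every $a$, whereas $1\cnx a=a$. Now apply (MP).

By Theorem~\ref{thm:ew}, the problem in (4) is whether $\varphi$ fails in $\Luk_3$, and this is in NP. Replacing each variable by its square reduces classical falsifiability to it.

For (5), any infinite set of finite MV-chains generates all MV-algebras \cite{CDM}. So by (2), a least such logic would be contained in infinite-valued \L ukasiewicz logic, contrary to (1).
\end{proof}

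\section{Some philosophical remarks}\label{sec:phil}

One attraction of contraction-free logics is that many of them tolerate a sentence equivalent to its own negation. Theorem~\ref{thm:expl} shows that, among consistent explosive logics other than classical logic, this tolerance is exactly what excludes connexivity. Each such logic either has a nontrivial model containing a Liar or defines a strongly connexive implication, and never both. Neither the Glivenko property nor the law $\neg(\varphi\wedge\neg\varphi)$ is needed. Moreover, as regards definability, weak, ordinary and strong connexivity coincide for all explosive logics. Examples~\ref{ex:3} and~\ref{ex:10} separate the first two notions among paraconsistent logics.

The general term \eqref{eq:ew} proves an existence statement, and we do not offer it as an analysis of ordinary conditionals. The arrow of Proposition~\ref{prop:semi}, by contrast, has a direct reading. On a chain, $h(x)$ says that $x$ is more plausible than its negation. So $x\cnx y$ says that $x$ implies $y$ and that the two fall on the same side of this divide. On pseudo-complemented chains $h$ is $\dm$, and we recover $\cnx_\wedge$ together with the reading proposed for it in \cite{FSJ}. Conjoining a conditional with an agreement clause is also the device used in \cite{Meyer,Pizzi}. What the proposition adds is that, in a semilinear logic with weakening, a suitable clause is available whenever any connexive term is.

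\section{Conclusion and open problems}\label{sec:concl}

We have determined which explosive substructural logics define a connexive implication, and which substructural logics define a weakly connexive one. For involutive logics the first question is also settled under contraction or modularity. The following problems remain.
\begin{itemize}
\item We have no classification of all paraconsistent logics with a connexive implication. Examples~\ref{ex:3} and~\ref{ex:10} exhibit two obstructions besides fixed points, one arising from modus ponens in a quotient and one from an automorphism.
\item We obtained transitivity only for semilinear and for $k$-potent subvarieties of $\FLew$. Does every subvariety of $\FLew$ omitting $\Luk_3$ have a transitive proto-connexive implication?
\item Lemma~\ref{lem:large} uses commutativity, and the estimates do not allow for additional operations. Is there an analogue of Theorem~\ref{thm:ew} without exchange, or for modal expansions?
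\end{itemize}

\end{document}
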